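\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title{Travelling waves for the suspension bridge equation in every dimension and a proof of the Chen--McKenna conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}
\textbf{Abstract.} Waves of speed $c$ in a nonlinearly supported beam or plate are described by
\[
\Delta^2u+c^2\partial_1^2u+e^u-1=0\ \textrm{ in }\RR^N,\qquad u\in H^2(\RR^N).
\]
We prove that a nonzero solution of least energy exists for every $N\ge1$ and every $0<c<\sqrt2$. Existence for $N=1$ was conjectured by Chen and McKenna in 1997, and in that case we obtain infinitely many solutions at each speed. The existence theorem holds for every nonlinear restoring force with positive, log-concave derivative. The proof adds one dimension to the function space, corresponding to dilations transverse to the motion. The Pohozaev identity gained in this way controls the only term of unfavourable sign in a sum of squares formula for the energy. No monotonicity trick, Morse index or computer assistance is needed.
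\end{flushleft}

\section{Introduction}

Let $N\ge1$ and $0<c<\sqrt2$. We look for nonzero distributional solutions of
\begin{equation}\label{main}
\Delta^2u+c^2\partial_1^2u+f(u)=0\ \textrm{ in }\RR^N,\qquad u\in E,\quad F(u)\in L^1(\RR^N),
\end{equation}
where $E:=H^2(\RR^N)$, $F(s):=\int_0^sf$, and the following hypotheses are in force:
\begin{enumerate}
\item[(f1)] $f\in C^1(\RR)$, $f'>0$, $f(0)=0$ and $f'(0)=1$;
\item[(f2)] $\log f'$ is concave and not constant.
\end{enumerate}
The main example is $f(s)=e^s-1$, for which \eqref{main} is called the suspension bridge equation. Other examples are $2\log\frac{1+e^s}{2}$ and $\tanh s$.

A solution of \eqref{main} gives a localized travelling wave $w=u(x-cte_1)$ of $w_{tt}+\Delta^2w+f(w)=0$, and $\sqrt2$ is the least phase speed of linear waves. For $N=1$ and the piecewise linear force $\max\{s,-1\}$, such waves were found by McKenna and Walter \cite{MWa}. Chen and McKenna \cite{CM} treated that force by the mountain pass theorem. They also computed waves for the smooth model $e^s-1$, and conjectured that these exist for all $0<c<\sqrt2$. Smets and van den Berg \cite{SB} proved existence for almost every such $c$ by Struwe's monotonicity trick. Breuer, Hor\'ak, McKenna and Plum \cite{BHMP} gave a computer-assisted proof that there are at least $36$ solutions for $c=1.3$. Santra and Wei \cite{SW} used the Morse index to reach all $c$ below approximately $0.7427$. Van den Berg, Breden, Lessard and Murray \cite{BBLM} covered $0.5\le c^2\le1.9$, again with computer assistance. These results leave a possible exceptional set of speeds in $1.9<c^2<2$.

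Much less is known for $N\ge2$. The existence theorems of Levandosky \cite{Lev} and of Karageorgis and McKenna \cite{KM} concern other nonlinearities. For the exponential, Hor\'ak and McKenna \cite{HM} found waves in the plane numerically. There are computer-assisted proofs at particular speeds, by van der Aalst, van den Berg and Lessard \cite{ABL} for periodic waves and by van der Aalst and Cadiot \cite{AC} on a strip. To our knowledge, existence at every speed has not been proved in any dimension.

The energy functional of \eqref{main} is
\[
I(v):=\frac12\int_{\RR^N}\big(|\Delta v|^2-c^2|\partial_1v|^2\big)dx+\int_{\RR^N}F(v)\,dx .
\]
It has a mountain pass structure, and the difficulty is to bound a Palais--Smale sequence. For $f(s)=e^s-1$ no condition of Ambrosetti--Rabinowitz type holds. In fact $2F(s)-sf(s)=-s^3/6+O(s^4)$ changes sign at the origin.

We use the technique of adding one dimension. It was introduced by Jeanjean \cite{Jea} and developed by Hirata, Ikoma and Tanaka \cite{HIT}, and it is the main tool in the work of Lu and Liu \cite{LL} on scalar field equations, which is our starting point. A dilation parameter is treated as an independent variable, and this produces a Palais--Smale sequence that satisfies a Pohozaev identity in the limit. In \cite{LL} that identity bounds the whole Dirichlet integral. For \eqref{main}, dilating all the variables controls only an indefinite quadratic form. We therefore write $x=(x_1,x')$ and dilate $x'$ alone. The resulting identity is $P(u)=0$, where
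\begin{equation}\label{poho}
P(v):=(N-1)I(v)-2T(v),\qquad T(v):=\sum_{j=2}^N\int_{\RR^N}|\nabla\partial_jv|^2dx .
\end{equation}
Transverse dilations also play a central part in the work of Mari\c{s} \cite{Mar} and of Bellazzini and Ruiz \cite{BR} on the Gross--Pitaevskii equation. For that equation in the plane, Gui, Lai, Qin and Wei \cite{GLQW} recently passed from almost every speed to every speed using Morse index bounds.

The new point here is that a bound on $I$ and $T$ is enough. Put
\begin{equation}\label{psi}
h(s):=2\int_0^s\sqrt{f'},\qquad \Psi(s):=f(s)\big(h(s)-2s\big)+3\big(2F(s)-sf(s)\big),
\end{equation}
and
\[
D(v):=\int_{\RR^N}\Big(\big|\nabla\Delta v+c^2(\partial_1v)e_1-\sqrt{f'(v)}\,\nabla v\big|^2+(2-c^2)vf(v)+\Psi(v)\Big)dx .
\]

\begin{theorem}\label{identity}
Assume (f1) and (f2). Then $\Psi\ge0$, so all three terms in $D$ are nonnegative. Every solution $u$ of \eqref{main} is of class $C^4$ and satisfies
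\begin{equation}\label{energy}
D(u)=K\,I(u),\qquad K:=6+\frac{(N-1)c^2}{2}.
\end{equation}
A set of solutions on which $I$ is bounded is bounded in $W^{4,q}(\RR^N)$ for each $2\le q<\infty$.
\end{theorem}

A version of \eqref{energy} for approximate solutions bounds our Palais--Smale sequence and leads to the main result.

\begin{theorem}\label{existence}
Assume (f1) and (f2). For every $N\ge1$ and every $0<c<\sqrt2$, problem \eqref{main} has a nonzero solution $\bar u$ such that
\[
0<I(\bar u)=\min\{I(u)\ |\ u\ne0\textrm{ solves \eqref{main}}\}.
\]
It tends to zero at infinity, and it is smooth if $f$ is smooth.
\end{theorem}

The case $N=1$, $f(s)=e^s-1$ proves the conjecture of Chen and McKenna. There $T=0$ and the added variable is not needed; it is what carries the proof to $N\ge2$. The theorem includes $N\ge5$, where the exponential has supercritical growth and $I$ is not finite on all of $E$.

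On the line, one solution forces infinitely many.

\begin{theorem}\label{multiplicity}
Let $N=1$, and let $f$ be real analytic and satisfy (f1) and (f2). For every $0<c<\sqrt2$, problem \eqref{main} has infinitely many solutions, no two of which are translates of each other.
\end{theorem}

We make no claim about multiplicity for $N\ge2$ or about speeds $c\ge\sqrt2$.

Section 2 contains the inequality $\Psi\ge0$, the integral identity and the regularity theory. In section 3 we construct and bound the Palais--Smale sequence when $f'$ is bounded. In section 4 we remove this restriction and prove theorems~\ref{identity} and~\ref{existence}. Section 5 proves theorem~\ref{multiplicity}.

Integrals without a domain are over $\RR^N$. We write $\|\cdot\|_q$ for the $L^q$ norm, $\|v\|^2:=\|\Delta v\|_2^2+\|v\|_2^2$, $\nabla':=(0,\partial_2,\dots,\partial_N)$ and $\Delta':=\Delta-\partial_1^2$. Thus $T(v)=\int\Delta v\,\Delta'v$. We also set
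\[
L:=\Delta^2+c^2\partial_1^2,\qquad g(s):=f(s)-s,
\]
so that the equation reads $(L+1)u=-g(u)$. The symbol of $L+1$ satisfies
\begin{equation}\label{symbol}
\sigma(\xi):=|\xi|^4-c^2\xi_1^2+1\ge\nu(1+|\xi|^4),\qquad \nu:=1-c^2/2>0 .
\end{equation}
Constants $C$ may depend on $N$, $c$ and the nonlinearity under discussion.

\section{Preliminaries}

We begin with two lemmas on the nonlinearity. Since $\log f'$ is concave, $f'$ is locally Lipschitz.

\begin{lemma}\label{scalar}
$\Psi(s)\ge0$ for all $s\in\RR$.
\end{lemma}

\begin{proof}
Let $J:=f'\circ f^{-1}$ on the interval $f(\RR)$. This function is locally Lipschitz, and $J'(f(s))=(\log f')'(s)$ almost everywhere. Hence $J$ is concave, with $J(0)=1$. Fix $s\neq0$ and put $z:=\sqrt{f'(s)}$. By a change of variable and concavity,
\[
\frac{F(s)}{f(s)^2}=\int_0^1\frac{\tau\,d\tau}{J(\tau f(s))}\le\int_0^1\frac{\tau\,d\tau}{1+(z^2-1)\tau}=\frac{z^2-1-2\log z}{(z^2-1)^2},
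\]
where the last quotient means $1/2$ if $z=1$. The function
\[
Q(z):=(1+2z)(z-z^{-1})^2-6(z^2-1-2\log z)
\]
satisfies
\[
Q(1)=0,\qquad Q'(z)=2z^{-3}(z-1)^3(z+1)(3z+1).
\]
So $Q\ge0$ on $(0,\infty)$, and therefore
\begin{equation}\label{pointwise}
\frac{6f'(s)F(s)}{f(s)^2}\le1+2\sqrt{f'(s)}\qquad(s\ne0).
\end{equation}
Now $\Psi/f=h-5s+6F/f$ tends to $0$ as $s\to0$. Its derivative is $2\sqrt{f'}+1-6f'F/f^2$, which is nonnegative by \eqref{pointwise}. Thus $\Psi/f\ge0$ for $s>0$ and $\Psi/f\le0$ for $s<0$. Since $f(s)$ has the sign of $s$, the lemma follows.
\end{proof}

A nonconstant concave function on $\RR$ tends to $-\infty$, at least linearly, at one end or at both. Our statements are unchanged if $u$ is replaced by $-u$ and $f(s)$ by $-f(-s)$. So we assume from now on that $f'$ decays exponentially at $-\infty$.

\begin{lemma}\label{growth}
\begin{enumerate}
\item[(i)] There are $c_0,C>0$ such that $F(s)\ge c_0\min\{s^2,|s|\}$ for all $s$, $F(s)\le C|s|$ for $s\le0$, and $|g(s)|\le Cs^2$ for $|s|\le1$.
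\item[(ii)] Suppose that $f'$ is unbounded. For $1\le M\le\infty$ define
\[
f_M(s):=\int_0^sf'(\min\{\tau,M\})\,d\tau,\quad F_M(s):=\int_0^sf_M,\quad g_M(s):=f_M(s)-s .
\]
Then $f_M$ satisfies (f1) and (f2), $f_M=f$ on $(-\infty,M]$, and $f_M'$ is bounded if $M<\infty$. Moreover $0\le g_M\le C_0F_M$, with $C_0$ independent of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound holds because $F$ is convex and $F''$ has a positive minimum on $[-1,1]$. The second holds because $f$ is bounded on $(-\infty,0]$, and the third because $f'$ is locally Lipschitz.

(ii) The concave function $\log f'$ tends to $-\infty$ at $-\infty$ and is unbounded above, so it is nondecreasing. For finite $M$ we then have $\log f_M'=\min\{\log f',\log f'(M)\}$, which is concave and nonconstant. Also $f_M$ is convex, whence $g_M\ge0$.

For $s\le0$ nothing depends on $M$, and $g\le C\min\{s^2,|s|\}\le CF/c_0$. Let $k\ge0$ be the right derivative of $\log f'$ at $0$. Then $f_M''\le kf_M'$ almost everywhere on $(0,\infty)$, and two integrations give $g_M\le kF_M$ there.
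\end{proof}

In particular $f(u)\in L^1+L^2$ whenever $u\in E$ and $F(u)\in L^1$, so \eqref{main} is meaningful. The next identity is the basis of all our estimates.

\begin{lemma}\label{squares}
Let $f'$ be bounded, $v\in H^4(\RR^N)$ and $r:=Lv+f(v)$. Then
\begin{align}
2\int F(v)&=2I(v)+\int vf(v)-\int rv,\label{nehari}\\
D(v)&=6I(v)+c^2T(v)+\int r\,\big(h(v)-\Delta v-(3+c^2)v\big).\label{key}
\end{align}
\end{lemma}

\begin{proof}
Multiplying $r$ by $v$ and integrating gives \eqref{nehari}. For \eqref{key}, set
\[
a:=\sqrt{f'(v)},\qquad p:=\nabla\Delta v+c^2(\partial_1v)e_1,\qquad \phi:=h(v)-\Delta v-c^2v .
\]
As $f$ and $h$ are $C^1$, Lipschitz and zero at $0$, the functions $p$, $\phi$ and $f(v)$ belong to $H^1$. We have
\[
r=\operatorname{div}p+f(v),\qquad \nabla\phi=2a\nabla v-p-c^2\nabla'v .
\]
Furthermore $\int p\cdot\nabla'v=\sum_{j\ge2}\int(\Delta\partial_jv)\,\partial_jv=-T(v)$. Integration by parts yields
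\begin{align*}
\int\phi\operatorname{div}p&=\int\big(|p|^2-2a\,p\cdot\nabla v\big)-c^2T(v),\\
\int\phi f(v)&=\int a^2|\nabla v|^2+\int f(v)\big(h(v)-c^2v\big).
\end{align*}
By \eqref{psi}, $f(s)(h(s)-c^2s)=(2-c^2)sf(s)+\Psi(s)-3(2F(s)-sf(s))$. Adding the two lines and using \eqref{nehari}, we obtain
\[
\int r\phi=D(v)-c^2T(v)-6I(v)+3\int rv ,
\]
which is \eqref{key}.
\end{proof}

Although $F$ grows only linearly at $-\infty$, its integral and the energy together control the norm. It will matter that the bound is linear in $\int F(v)$.

\begin{lemma}\label{norm}
If $v\in E$ and $V:=\int F(v)<\infty$, then $\|v\|\le C(1+|I(v)|+V)$.
\end{lemma}

\begin{proof}
By \eqref{symbol} and $F\ge0$,
\begin{equation}\label{coercive}
\nu\|v\|^2\le2I(v)+\|v\|_2^2 .
\end{equation}
Let $v_1:=v\mathbf 1_{\{|v|\le1\}}$ and $v_2:=v-v_1$. Lemma~\ref{growth} gives $\|v_1\|_2^2+\|v_2\|_1\le V/c_0$. Splitting the Fourier transform of $v$ at $|\xi|=R$, we find
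\[
\|v\|_2\le\|v_1\|_2+CR^{N/2}\|v_2\|_1+R^{-2}\|v\| .
\]
Take $R^{-2}=\sqrt\nu/2$ and absorb the last term by means of \eqref{coercive}.
\end{proof}

The operator $L+1$ has no maximum principle, but the singular part of its fundamental solution is positive. This will give an upper bound for solutions. A related use of positivity for higher order equations appears in Grunau and Sweers \cite{GS}.

\begin{lemma}\label{kernel}
The operator $(L+1)^{-1}$ is convolution with a function $\mathcal G\in L^1(\RR^N)$, and $\mathcal G\ge-A$ for some $A=A(N,c)>0$.
\end{lemma}

\begin{proof}
The Bessel kernel $\mathcal B$, with multiplier $(1+|\xi|^2)^{-2}$, is positive and integrable. For $N\ge5$ it satisfies $\mathcal B(x)\ge C^{-1}|x|^{4-N}$ on $|x|\le1$; see \cite[Chapter V]{St}. The multiplier of $\mathcal G-\mathcal B$ is
\[
m(\xi)=\frac{2|\xi|^2+c^2\xi_1^2}{\sigma(\xi)(1+|\xi|^2)^2},\qquad|\partial^\alpha m(\xi)|\le C_\alpha(1+|\xi|)^{-6-|\alpha|}.
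\]
A dyadic partition of unity in $\xi$ and integration by parts give
\[
|\mathcal G(x)-\mathcal B(x)|\le C\sum_{j\ge0}2^{j(N-6)}(1+2^j|x|)^{-N-1}.
\]
The sum is integrable. For $N\le5$ it is bounded, and we are done. For $N\ge6$ its $j$th term is at most $2^{-j}|x|^{5-N}$. In that case $\mathcal G$ is positive near the origin and bounded below elsewhere.
\end{proof}

\begin{lemma}\label{regularity}
\begin{enumerate}
\item[(i)] Let $f'$ be unbounded and $1\le M\le\infty$. If $u$ solves \eqref{main} with $f_M$ in place of $f$, then $u\le AC_0\int F_M(u)$.
\item[(ii)] Every solution $u$ of \eqref{main} lies in $W^{4,q}(\RR^N)$ for $2\le q<\infty$, with norm bounded in terms of upper bounds for $\|u\|$ and $\int F(u)$. It is of class $C^4$, it is smooth if $f$ is smooth, and its derivatives of order at most three tend to zero at infinity.
\item[(iii)] Every solution of \eqref{main} satisfies $P(u)=0$.
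\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $u=-\mathcal G*g_M(u)$ and $0\le g_M(u)\le C_0F_M(u)\in L^1$. Apply lemma~\ref{kernel}.

(ii) We have $|g(u)|\le C|u|$. This is clear if $f'$ is bounded. Otherwise it follows from (i) with $M=\infty$, with $C$ depending on a bound for $\int F(u)$. By Mikhlin's multiplier theorem, $(L+1)^{-1}$ is bounded from $L^q$ to $W^{4,q}$ for $1<q<\infty$. Starting from $q=2$ and alternating this fact with the Sobolev embedding, we reach any finite $q\ge2$ in finitely many steps. Then $g(u)\in W^{1,q}$, so $u\in W^{5,q}$ for all these $q$. This gives $u\in C^4$ and the decay. If $f$ is smooth, the iteration continues.

(iii) Let $\chi\in C_0^\infty(\RR^N)$ equal $1$ near $0$, and put $X(x):=\chi(x/R)(0,x')$. Testing the equation with $X\cdot\nabla u$ gives
\begin{multline*}
\int\Big(\tfrac12|\Delta u|^2-\tfrac{c^2}2|\partial_1u|^2+F(u)\Big)\operatorname{div}X\\
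=\int\Delta u\Big(2\sum_{j,k}\partial_jX_k\,\partial_j\partial_ku+\Delta X\cdot\nabla u\Big)-c^2\int\partial_1u\;\partial_1X\cdot\nabla u .
\end{multline*}
The first and second derivatives of $X$ are bounded uniformly for $R\ge1$. Letting $R\to\infty$, we get $(N-1)I(u)=2T(u)$ by dominated convergence.
\end{proof}

\section{Mountain pass structure and the minimax value}

Throughout this section $f'$ is bounded. Then $I\in C^1(E,\RR)$ and $I':E\to E^*$ is globally Lipschitz. Let $q_0:=2+1/N$, so that $E$ embeds in $L^{q_0}$. Since $|g(s)|\le C\min\{|s|,s^2\}$, we have
\begin{equation}\label{remainder}
|sg(s)|+|F(s)-s^2/2|\le C|s|^{q_0}.
\end{equation}

\begin{lemma}\label{geometry}
\begin{enumerate}
\item[(i)] There is $\rho>0$ such that $I(v)\ge\frac\nu4\|v\|^2$ for $\|v\|\le\rho$.
\item[(ii)] There is $v_*\in C_0^\infty(\RR^N)$ with $v_*\le0$ and $I(v_*)<0$. It depends only on $N$, $c$ and the restriction of $f$ to $(-\infty,0]$.
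\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{symbol} and \eqref{remainder}, $I(v)\ge\frac\nu2\|v\|^2-C\|v\|^{q_0}$, which gives (i). For (ii), take a nonzero $w\ge0$ in $C_0^\infty(\RR^N)$. Replacing it by $w(\cdot/R)$ with $R$ large, we may assume $\|\Delta w\|_2<c\|\partial_1w\|_2$. By lemma~\ref{growth},
\[
I(-sw)\le\frac{s^2}2\big(\|\Delta w\|_2^2-c^2\|\partial_1w\|_2^2\big)+Cs\|w\|_1\qquad(s>0).
\]
So $v_*:=-sw$ works for large $s$.
\end{proof}

Define
\[
b:=\inf_{\gamma\in\Gamma}\max_{\tau\in[0,1]}I(\gamma(\tau)),\qquad\Gamma:=\{\gamma\in C([0,1],E)\ |\ \gamma(0)=0,\ \gamma(1)=v_*\}.
\]
Lemma~\ref{geometry} shows that
\begin{equation}\label{level}
0<b\le b_*:=\max_{\tau\in[0,1]}I(\tau v_*),
\end{equation}
and that $b_*$ does not depend on the values of $f$ on $(0,\infty)$.

We now add one dimension. For $t\in\RR$ put $v^t(x):=v(x_1,e^{-t}x')$, and define $I_e:\RR\times E\to\RR$ by
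\[
I_e(t,v):=I(v^t)=e^{(N-1)t}\int\Big(\frac12\big|\partial_1^2v+e^{-2t}\Delta'v\big|^2-\frac{c^2}2|\partial_1v|^2+F(v)\Big).
\]
This functional is of class $C^1$, and $\partial_tI_e(0,v)=P(v)$. Since $(v^t)^s=v^{t+s}$, it follows that
\begin{equation}\label{derivatives}
\partial_tI_e(t,v)=P(v^t),\qquad \partial_vI_e(t,v)\phi=I'(v^t)\phi^t .
\end{equation}
The next lemma follows the scheme of \cite{Jea,HIT,LL}.

\begin{lemma}\label{sequence}
There is a sequence $\{u_i\}\subset E$ such that
\[
I(u_i)\to b,\qquad I'(u_i)\to0\ \textrm{ in }E^*,\qquad P(u_i)\to0 .
\]
\end{lemma}

\begin{proof}
Consider the paths in $\RR\times E$ from $(0,0)$ to $(0,v_*)$. If $\gamma\in\Gamma$, then $(0,\gamma)$ is such a path. Conversely, the continuous map $(t,v)\mapsto v^t$ takes each such path to an element of $\Gamma$ with the same energies. So the minimax value of $I_e$ over these paths is $b$.

We apply the quantitative minimax principle \cite[Theorem 2.8]{W} in the following form. Suppose that the minimax value $b$ of a $C^1$ functional on a Banach space exceeds its values at the two fixed endpoints. If $\varepsilon>0$ is small and the maximum along some path is at most $b+\varepsilon$, then within distance $2\sqrt\varepsilon$ of that path there is a point where the value lies in $[b-2\varepsilon,b+2\varepsilon]$ and the derivative has norm at most $8\sqrt\varepsilon$.

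Using almost optimal paths of the form $(0,\gamma_i)$, we obtain $(t_i,w_i)$ with
\[
t_i\to0,\qquad I_e(t_i,w_i)\to b,\qquad I_e'(t_i,w_i)\to0 .
\]
Set $u_i:=w_i^{t_i}$. The maps $\phi\mapsto\phi^{-t_i}$ are uniformly bounded on $E$, so the conclusion follows from \eqref{derivatives}.
\end{proof}

To use lemma~\ref{squares} we need more derivatives than $u_i$ has. A small correction provides them.

\begin{lemma}\label{bounded}
There is a sequence $\{v_i\}\subset H^4(\RR^N)$, bounded in $E$, such that
\[
I(v_i)\to b,\qquad\|Lv_i+f(v_i)\|_2\to0,\qquad\limsup_{i\to\infty}\int F(v_i)\le\kappa b,
\]
where $\kappa:=1+K/(4-2c^2)$.
\end{lemma}

\begin{proof}
Take $u_i$ from lemma~\ref{sequence} and put
\[
v_i:=-(L+1)^{-1}g(u_i)\in H^4(\RR^N).
\]
Then $u_i-v_i=(L+1)^{-1}I'(u_i)\to0$ in $E$. Since $g$ is Lipschitz,
\[
r_i:=Lv_i+f(v_i)=g(v_i)-g(u_i)\to0\quad\textrm{in }L^2 .
\]
Since $I'$ is globally Lipschitz,
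\[
|I(v_i)-I(u_i)|\le\|I'(u_i)\|_{E^*}\|v_i-u_i\|+C\|v_i-u_i\|^2\to0 .
\]
From $P(u_i)\to0$ we get $T(u_i)\to(N-1)b/2$. As $\sqrt T$ is a continuous seminorm on $E$, also $T(v_i)\to(N-1)b/2$. None of these steps uses a bound on $\|u_i\|$.

Now apply \eqref{key} to $v_i$. The last integral there is at most $C\|r_i\|_2\|v_i\|$ in absolute value. By lemma~\ref{scalar},
\[
(2-c^2)\int v_if(v_i)\le D(v_i)\le Kb+o(1)(1+\|v_i\|).
\]
Inserting this in \eqref{nehari} gives
\begin{equation}\label{potential}
\int F(v_i)\le\kappa b+o(1)(1+\|v_i\|).
\end{equation}
Lemma~\ref{norm} then yields $\|v_i\|\le C+o(1)\|v_i\|$. Hence $\{v_i\}$ is bounded, and \eqref{potential} gives the last assertion.
\end{proof}

\begin{theorem}\label{lipschitz}
If $f'$ is bounded, then \eqref{main} has a solution $u\ne0$ with $\int F(u)\le\kappa b_*$.
\end{theorem}

\begin{proof}
Take $v_i$ and $r_i$ as above. Suppose that $\sup_y\int_{B(y,1)}v_i^2\to0$. By the lemma of Lions \cite[Lemma I.1]{Li}, a bounded sequence in $H^1$ with this property tends to zero in $L^q$ for every subcritical $q>2$, and in particular for $q=q_0$. Then \eqref{symbol} and \eqref{remainder} give
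\[
\nu\|v_i\|^2\le\int r_iv_i-\int v_ig(v_i)\to0 ,
\]
which contradicts $I(v_i)\to b>0$.

After translations and passage to a subsequence, $v_i$ therefore converges to some $u\neq0$ weakly in $E$, strongly in $L^2_{loc}$ and almost everywhere. As $f$ is Lipschitz, $Lu+f(u)=0$. Fatou's lemma and \eqref{level} give the bound on $\int F(u)$.
\end{proof}

\section{Analysis of the least energy level}

We return to a general $f$ satisfying (f1) and (f2).

\begin{proof}[Proof of theorem~\ref{identity}]
The inequality $\Psi\ge0$ is lemma~\ref{scalar}. Let $u$ be a solution. By lemma~\ref{regularity}, $u\in C^4\cap H^4\cap L^\infty$ and $T(u)=(N-1)I(u)/2$. Apply lemma~\ref{squares} with $r=0$; if $f'$ is unbounded, apply it to $f_M$ with a finite $M>\max\{1,\sup u\}$. This gives \eqref{energy}, and also
\[
\int F(u)=I(u)+\frac12\int uf(u)\le\kappa I(u).
\]
The last assertion now follows from lemma~\ref{norm} and lemma~\ref{regularity}(ii).
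\end{proof}

Formula \eqref{energy} makes the energy lower semicontinuous along solutions, so no decomposition into bumps is required.

\begin{lemma}\label{compact}
Let $\{u_i\}$ be nonzero solutions of \eqref{main} with $I(u_i)\to\ell<\infty$. Then there is a solution $u\ne0$ with $0<I(u)\le\ell$.
\end{lemma}

\begin{proof}
If $\|u_i\|_\infty\le1$, then by \eqref{symbol} and lemma~\ref{growth},
\[
\nu\|u_i\|^2\le-\int u_ig(u_i)\le C\|u_i\|_\infty\|u_i\|^2 .
\]
So there is $\delta>0$ with $\|u_i\|_\infty\ge\delta$ for all $i$. After translations, $|u_i(0)|\ge\delta$.

By theorem~\ref{identity}, a subsequence converges to some $u$ weakly in $E$ and strongly in $C^3_{loc}$. The limit is bounded, so $F(u)\in L^1$, and it is a nonzero solution. The integrand of $D$ is nonnegative and involves derivatives of order at most three. Fatou's lemma and \eqref{energy} give
\[
0<D(u)=KI(u)\le\liminf_{i\to\infty}D(u_i)=K\ell .\qedhere
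\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{existence}]
If $f'$ is bounded, theorem~\ref{lipschitz} provides a nonzero solution. Suppose that $f'$ is unbounded. For each finite $M\ge1$, theorem~\ref{lipschitz} applies to $f_M$ and gives a nonzero solution $u_M$ of the truncated problem with $\int F_M(u_M)\le\kappa b_*$. The number $b_*$ is independent of $M$, because $f_M=f$ on $(-\infty,0]$. By lemma~\ref{regularity}(i),
\[
u_M\le AC_0\kappa b_* ,
\]
and the right-hand side is independent of $M$. Choose $M$ larger than this number. Then $f_M(u_M)=f(u_M)$ and $F_M(u_M)=F(u_M)$, so $u_M$ solves \eqref{main}.

In both cases the set of nonzero solutions is nonempty, and $I$ is positive on it by \eqref{energy}. Lemma~\ref{compact}, applied to a minimizing sequence, gives $\bar u$. Its decay and smoothness follow from lemma~\ref{regularity}(ii).
\end{proof}

\section{Reversibility and multiplicity of solutions on the line}

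Let $N=1$ and let $f$ be real analytic. The equation is an analytic first order system for $Y=(u,u',u'',u''')\in\RR^4$. It is reversible under
\[
R(y_0,y_1,y_2,y_3):=(y_0,-y_1,y_2,-y_3),
\]
that is, $RY(-x)$ is a solution whenever $Y(x)$ is. The eigenvalues of the linearization at $0$ are $\pm\lambda$ and $\pm\bar\lambda$, where
\[
\lambda:=\tfrac12\sqrt{2-c^2}+\tfrac{\mathrm i}2\sqrt{2+c^2}.
\]
The origin is thus a saddle-focus. Orbits converging to it do so exponentially. In view of lemma~\ref{regularity}, the nonzero solutions of \eqref{main} correspond exactly to the orbits homoclinic to $0$.

That spiralling near a saddle-focus generates further homoclinic orbits is a classical idea; see Devaney \cite{Dev} and, for reversible systems, H\"arterich \cite{Har}. We give the argument in full because the orbit from theorem~\ref{existence} is not known to be transverse or symmetric.

\begin{lemma}\label{coordinates}
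There are real analytic coordinates $(\zeta,\eta)\in\CC^2$ centred at $0$, and numbers $\delta,\mu>0$, such that the following hold on $U:=\{|\zeta|\le\delta,\ |\eta|\le\delta\}$.
\begin{enumerate}
\item[(i)] $R(\zeta,\eta)=(\eta,\zeta)$. The local unstable manifold is $\{\eta=0\}$ and the local stable manifold is $\{\zeta=0\}$.
\item[(ii)] Along solutions, the real and imaginary parts of $\zeta'/\zeta$ and of $-\eta'/\eta$ lie in $[\mu,1/\mu]$, wherever these quotients are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonzero real linear map $\tilde\zeta:\RR^4\to\CC$ with $\tilde\zeta'=\lambda\tilde\zeta$ along the linearized flow, and set $\tilde\eta:=\tilde\zeta\circ R$. Then $\tilde\eta'=-\lambda\tilde\eta$ along that flow. The four eigenvalues are distinct, so $(\tilde\zeta,\tilde\eta)$ are coordinates.

By the stable manifold theorem for analytic systems, the local unstable manifold is a real analytic graph $\tilde\eta=H(\tilde\zeta)$ with $H(\tilde\zeta)=O(|\tilde\zeta|^2)$. By reversibility, the local stable manifold is $\tilde\zeta=H(\tilde\eta)$. The coordinates
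\[
\zeta:=\tilde\zeta-H(\tilde\eta),\qquad\eta:=\tilde\eta-H(\tilde\zeta)
\]
satisfy (i). As a function of the point, $\zeta'-\lambda\zeta$ vanishes on $\{\zeta=0\}$ and has zero derivative at the origin. Hence it is $O(|\zeta|(|\zeta|+|\eta|))$. In the same way $\eta'+\lambda\eta=O(|\eta|(|\zeta|+|\eta|))$. This gives (ii) for small $\delta$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{multiplicity}]
Let $Y_0$ be the homoclinic solution given by theorem~\ref{existence}. After a translation, $Y_0(0)=(0,\eta_*)$ with $0<|\eta_*|<\delta$. There is also $x_*<0$ with $Y_0(x_*)=(\zeta_*,0)$ and $0<|\zeta_*|<\delta$. For small real $s$, let $Y_s$ be the solution with
\[
Y_s(x_*)=(e^{\mathrm is}\zeta_*,0).
\]
It exists on $(-\infty,0]$ and tends to $0$ at $-\infty$. Different small values of $s$ give different orbits. Indeed, the backward orbit of $Y_s(x_*)$ stays in the local unstable manifold, where $|\zeta|$ is strictly monotone, so it contains no other point of the circle $\{|\zeta|=|\zeta_*|,\ \eta=0\}$. It remains to show that $Y_s$ is homoclinic for infinitely many small $s$.

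Write $Y_s(x)=(\zeta_s(x),\eta_s(x))$ when $Y_s(x)\in U$. The function $s\mapsto\zeta_s(0)$ is analytic and vanishes at $s=0$. If it vanishes identically, every $Y_s$ is homoclinic and we are done. Otherwise
\[
\frac{\zeta_s(0)}{\eta_s(0)}=s^n\big(z_0+O(s)\big)\qquad\textrm{for some }n\ge1\textrm{ and }z_0\in\CC\setminus\{0\}.
\]
For small $s>0$ this quotient has modulus in $(0,1)$, and it has a continuous argument $\theta_0(s)$ which stays bounded as $s\downarrow0$.

For $x\ge0$, lemma~\ref{coordinates} shows that $|\zeta_s|$ increases and $|\eta_s|$ decreases while the solution is in $U$, and that the derivative of $\log|\zeta_s/\eta_s|$ lies in $[2\mu,2/\mu]$. So the solution stays in the interior of $U$ up to a first time $\tau(s)>0$ at which $|\zeta_s|=|\eta_s|$. The function $\tau$ is continuous by the implicit function theorem, and
\[
\tau(s)\ge\frac\mu2\log\frac{|\eta_s(0)|}{|\zeta_s(0)|}\to\infty\qquad\textrm{as }s\downarrow0 .
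\]
At time $\tau(s)$ we have $\zeta_s/\eta_s=e^{\mathrm i\theta(s)}$, where
\[
\theta(s):=\theta_0(s)+\int_0^{\tau(s)}\operatorname{Im}\Big(\frac{\zeta_s'}{\zeta_s}-\frac{\eta_s'}{\eta_s}\Big)dx\ \ge\ \theta_0(s)+2\mu\tau(s).
\]
Thus $\theta$ is continuous and tends to $\infty$ as $s\downarrow0$. Consequently there is a sequence $s_k\downarrow0$ with $\theta(s_k)\in2\pi\mathbb Z$. For these values $Y_{s_k}(\tau(s_k))$ is fixed by $R$. By reversibility and uniqueness,
\[
Y_{s_k}(\tau(s_k)+x)=RY_{s_k}(\tau(s_k)-x)\qquad(x\ge0).
\]
Hence each $Y_{s_k}$ is defined on $\RR$ and is homoclinic to $0$.
\end{proof}

\end{document}
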